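\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Secret Sharing from Correlated Random Variables\\ Can Require Exponentially Long Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dealer and $L$ participants observe correlated random variables, and the dealer shares a secret by sending a public message. At any positive rate, shares in this model grow linearly with the secret. We prove that the constant of proportionality can be exponential in $L$, for all codes and already for threshold access structures. Take any access structure whose $N$ minimal authorized sets have a common size $t$, with $2\le t<L$. We construct a source with $O(L^3)$-bit observations on which each of these sets, served alone, obtains secret rate at least $1$, while the capacity lies between $1/N$ and $9L^2/N$. Serving the sets one at a time is therefore optimal up to a polynomial factor, and the capacity for majority is $2^{-L+O(\log L)}$. The converse rests on an inequality for hashed observations that holds at every blocklength with an exponentially small error per sample. For a dealer made of several sub-dealers, we also give a binary linear source whose capacity for majority is exactly $2^{-(L-1)/2}$, although merging the sub-dealers gives rate $1/4$. Our sources are not pairwise keys, and we do not settle the share-size problem for Shamir's original model.
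\end{abstract}

\section{Introduction}

Suppose that a dealer must split a secret among $L$ participants so that the sets in a prescribed family can recover it and all other sets learn nothing. In the model of Shamir~\cite{shamir} and Blakley~\cite{blakley}, the shares travel over private channels, and the main question is how long they must be. Beimel~\cite{beimel} conjectured that some access structures need shares exponentially long in $L$. The best published lower bound that we know for unrestricted schemes is linear in $L$~\cite{williamson}.

Chou~\cite{chou} replaced the private channels by a public channel and $n$ samples of a correlated source, and allowed the dealer to consist of several sub-dealers. A share then consists of a participant's samples and the public message. Chou observed that in his schemes its length is linear in that of the secret for every access structure, and contrasted this with the exponential schemes of the classical model. The constant is at least the reciprocal of the capacity. Chou determined the capacity for threshold structures with pairwise keys and for the all-or-nothing structure with one dealer. In both cases it meets an upper bound that examines one authorized set at a time.

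A poor source can of course have a small capacity. The meaningful question is what the access structure itself costs: \emph{if every authorized set can be served at rate $1$ on its own, how small can the capacity be?} For pairwise keys this is a form of the classical share-size problem. We determine the worst case over general sources, with the following results.

\begin{enumerate}[(i)]
\item With one dealer, and $N$ minimal authorized sets of equal size, the answer is $1/N$ up to a factor $O(L^2)$ (Theorem~\ref{main}). The hard source has observations of polynomial length. For majority, shares must be $2^{L-O(\log L)}$ times longer than the secret, whereas with pairwise keys the capacity is $1$. To our knowledge, no exponential lower bound valid for all codes was known in this setting.
\item Distributing the dealer can cost an exponential factor by itself, even for a binary linear source (Theorem~\ref{dist}). For our example we find the capacity region exactly.
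\item The proof of (i) gives a converse for secure multicast to $N$ receivers whose error per sample is $\widetilde O(1/N)$, with no restriction on the code or the blocklength (Theorem~\ref{ineq}).
\end{enumerate}

The source behind (i) is easy to describe. The dealer observes a random polynomial of degree $t$. A set of $t$ participants sees a short hash of the polynomial's values at their $t$ points, and one special participant also sees a long hash of the whole polynomial. The dealer can favor one set by publishing nearly all of its values. Favoring two sets in the same sample nearly determines the polynomial and exposes it to the special participant. The difficulty is to show that coding across samples cannot avoid this conflict. An error of $1/\mathrm{poly}(L)$ bits per sample anywhere in the argument would hide the exponential bound.

\subsection{Related work}

The model extends secret-key generation from correlated sources~\cite{maurer,ahlswede}. A channel version is studied in~\cite{zou}, Gaussian sources in~\cite{rana}, and access structures that grow over time in~\cite{miller}. With one dealer it is closely related to compound wiretap channels~\cite{liang} and compound sources~\cite{tavangaran}. Khisti~\cite{khisti} showed that the bound obtained from one receiver and one eavesdropper at a time need not be tight for compound wiretap channels. We show that for sources it can be off by a factor nearly equal to the number of receivers, on observations whose length is polylogarithmic in that number.

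In the classical model, Csirmaz~\cite{csirmaz} proved a lower bound of $\Omega(L/\log L)$, which Williamson~\cite{williamson} improved to $\Omega(L)$. Exponential bounds are known for linear~\cite{pitassi} and multilinear~\cite{khazaei} schemes, and Nir~\cite{nir} showed that $O(2^{L/2})$ always suffices. These lower bounds say nothing about threshold structures, which are ideal in that model.

We borrow several ideas. Lemma~\ref{dense} is modeled on the density-restoring partition of G\"o\"os, Pitassi, and Watson~\cite{gpw}. We replace their greedy partition by the optimizer of a rate-distortion problem, written in the Gibbs form of~\cite{blahut}, and prove that it can be recovered from hashes of single symbols. Lemma~\ref{bias} uses the collision estimate behind the leftover hash lemma~\cite{hill}. The converse of Theorem~\ref{dist} telescopes along a chain, as in~\cite{csirmaz}, but its chain is exponentially long.

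\subsection{Paper organization}

Sections~\ref{sec:not} and~\ref{sec:model} give the notation and the model, and Section~\ref{sec:res} states the results. Section~\ref{sec:ach} constructs the sources and proves achievability. Section~\ref{sec:conv} proves the converses, using three lemmas established in the appendices. Section~\ref{sec:end} concludes.

\section{Notation}\label{sec:not}

All random variables are finite and logarithms are in base $2$. We write $[n]=\{1,\dots,n\}$ and $X_{\cA}=(X_i)_{i\in\cA}$. A random function $f$ is \emph{$\epsilon$-universal} if $\mathbb P[f(v)=f(v')]\le\epsilon$ whenever $v\ne v'$. For every conditional distribution $r$,
\begin{equation}\label{var}
I(A;B|C)\le \E\log\frac{p(A|B,C)}{r(A|C)} .
\end{equation}

A \emph{partial word} $g$ is a word in which some entries are left blank, and $|g|$ counts the other entries. We write $g\prec w$ if $g$ agrees with the word $w$ wherever $g$ is not blank. A \emph{disclosure} of a random word $W$ is a random partial word $G$ with $G\prec W$ almost surely. The set of blanks may depend on $W$.

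\section{Problem statement}\label{sec:model}

We use the model of~\cite{chou}. An \emph{access structure} $\bA$ is a family of nonempty subsets of $[L]$, called authorized, that is closed under taking supersets. Its minimal members form $\bA_{\min}$. It is \emph{$t$-uniform} if they all have size $t$. The threshold structure with threshold $t$ is an example.

\begin{defn}
Fix a joint distribution of $((Y_d)_d,(X_i)_{i\in[L]})$ and draw $n$ independent samples. Sub-dealer $d$ observes $Y_d^n$ and participant $i$ observes $X_i^n$. In a \emph{strategy}, sub-dealer $d$ computes from $Y_d^n$ a public message $M_d$ of any length and a secret $S_d\in\cS_d$. Put $M=(M_d)_d$, $S=(S_d)_d$ and $\cS=\prod_d\cS_d$.
\end{defn}

\begin{defn}
The rates $(R_d)_d$ are \emph{achievable} if there are strategies with $\liminf \frac1n\log|\cS_d|\ge R_d$ for every $d$ such that, as $n\to\infty$:
\begin{itemize}
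\item every $\cA\in\bA$ recovers $S$ from $(M,X_{\cA}^n)$ with vanishing error probability;
\item $I(S;M,X_{\cU}^n)\to0$ for every $\cU\notin\bA$;
\item $\log|\cS|-H(S)\to0$.
\end{itemize}
With a single dealer, whose observation is denoted by $Y$, the \emph{capacity} $C(\bA)$ is the supremum of the achievable rates.
\end{defn}

For a single dealer, \cite[Corollary~3]{chou} states that
\begin{equation}\label{choubounds}
\min_{\cA\in\bA,\ \cU\notin\bA}\big[I(Y;X_{\cA})-I(Y;X_{\cU})\big]\ \le\ C(\bA)\ \le\ \min_{\cA\in\bA,\ \cU\notin\bA} I(Y;X_{\cA}|X_{\cU}).
\end{equation}

\begin{defn}
The \emph{individual capacity} $C_{\cA}$ of a set $\cA$ is the capacity of the access structure whose only minimal set is $\cA$.
\end{defn}

Thus $C_{\cA}$ is the rate at which $\cA$ obtains a key hidden from every set that does not contain $\cA$. Applying \eqref{choubounds} to each $C_{\cA}$ shows that the upper bound in \eqref{choubounds} for $\bA$ is at least $\min_{\cA\in\bA_{\min}}C_{\cA}$.

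\section{Results}\label{sec:res}

\subsection{A single dealer}

The baseline is to treat each minimal set separately, in the spirit of~\cite{ito}.

\begin{prop}[Time sharing]\label{ts}
For every source and every access structure, $C(\bA)\ge\big(\sum_{\cA\in\bA_{\min}}1/C_{\cA}\big)^{-1}$.
\end{prop}
\begin{proof}
See Section~\ref{sec:ts}.
\end{proof}

Our main result is that nothing substantially better is possible in general.

\begin{thm}[Exponential loss]\label{main}
Let $2\le t<L$, let $\bA$ be $t$-uniform, and put $N=|\bA_{\min}|$. There is a source with a single dealer, in which every observation has $O(L^3)$ bits, such that $C_{\cA}\ge1$ for every set $\cA$ of size $t$ and
\[
\frac1N\ \le\ C(\bA)\ \le\ \frac{9L^2}{(L-t)N}.
\]
\end{thm}
\begin{proof}
See Sections~\ref{sec:source} and~\ref{sec:convmain}.
\end{proof}

A share contains $n$ samples, so Theorem~\ref{main} has the following consequence.

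\begin{cor}[Majority]
For odd $L\ge3$ and threshold $(L+1)/2$, there is a source with $O(L^3)$-bit observations for which the upper bound in \eqref{choubounds} is at least $1$ and the capacity is $2^{-L+O(\log L)}$. For this source every sequence of strategies has shares asymptotically at least $2^{L-O(\log L)}$ times as long as the secret.
\end{cor}

The converse comes from the next inequality. In it, $N$ receivers see short hashes of different projections of a word, and an eavesdropper sees long hashes of the word itself.

\begin{thm}[Converse for hashed observations]\label{ineq}
Let $N,Q\ge2$ be integers and put $h=\sum_{r=1}^{N-1}1/r$. Let $\pi_1,\dots,\pi_N$ be maps on a finite set $\mathcal W$ such that $(\pi_a,\pi_b)$ is injective whenever $a\ne b$. Let $S$ and $W\in\mathcal W^n$ have any joint distribution. Independently of $(S,W)$, take
\begin{itemize}
\item for each $a\in[N]$, independent $(1/Q)$-universal functions $f_{a,1},\dots,f_{a,n}$ from $\pi_a(\mathcal W)$ to a set of size $Q$;
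\item independent $N^{-1}(QN)^{-h}$-universal functions $\phi_1,\dots,\phi_n$ on $\mathcal W$.
\end{itemize}
Define $O_a=\big(f_{a,j},f_{a,j}(\pi_aW_j)\big)_{j\in[n]}$ and $O_0=\big(\phi_j,\phi_j(W_j)\big)_{j\in[n]}$. Then
\begin{equation}\label{eq:ineq}
\frac1N\sum_{a=1}^N I(S;O_a)\ \le\ I(S;O_0)+\frac{H(S)}{h}+n\,\frac{\log(16QN)}{N}.
\end{equation}
\end{thm}
\begin{proof}
See Section~\ref{sec:convineq}.
\end{proof}

\begin{rem}
The distribution of $(S,W)$ in Theorem~\ref{ineq} is arbitrary. As a result, the upper bound of Theorem~\ref{main} still holds if the dealer has private randomness, or may choose $Y^n$ as a channel input, or is allowed leakage $o(n)$. It uses secrecy against one single participant only.
\end{rem}

\subsection{Several sub-dealers}

\begin{thm}[Cost of distributing the dealer]\label{dist}
Let $k\ge2$, $L=2k+1$, and let the threshold be $k+1$. There is a source with sub-dealers $0,1,\dots,k$, in which all observations are $\F_2$-linear functions of $O(k)$ independent uniform bits, whose achievable rates are exactly
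\[
0\le R_0\le 2^{-k},\qquad R_1=\dots=R_k=0 .
\]
A single dealer who observes $(Y_0,\dots,Y_k)$ achieves rate $1/4$.
\end{thm}
\begin{proof}
See Sections~\ref{sec:achdist} and~\ref{sec:convdist}.
\end{proof}

\section{Achievability proofs}\label{sec:ach}

\subsection{Proof of Proposition~\ref{ts}}\label{sec:ts}

Assume that all $C_{\cA}$ are positive, since otherwise there is nothing to prove, and fix $0<R_{\cA}<C_{\cA}$. For each $\cA\in\bA_{\min}$, use a separate block of $\lceil\ell/R_{\cA}\rceil$ samples to generate an $\ell$-bit key $K_{\cA}$ with $\cA$. Such a key is obtained by reducing modulo $2^\ell$ a key of slightly higher rate. Fix $\cA_1\in\bA_{\min}$, let $S=K_{\cA_1}$, and publish $S\oplus K_{\cA}$ for all $\cA\ne\cA_1$.

Every authorized set recovers $S$. An unauthorized set contains no $\cA$, and the blocks are independent. Given its samples and the messages used to generate the keys, the divergence of $(K_{\cA})_{\cA}$ from the uniform distribution therefore tends to $0$. Exactly uniform keys would leak nothing about $S$, so by data processing the leakage tends to $0$. The rate tends to $(\sum_{\cA}1/R_{\cA})^{-1}$.

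\subsection{The source of Theorem~\ref{main} and its individual capacities}\label{sec:source}

\subsubsection{The source}
Each minimal set omits $L-t$ participants. Hence some participant $e$ is omitted by
\begin{equation}\label{Ne}
N_e\ge (L-t)N/L
\end{equation}
minimal sets. The source depends on $\bA$ only through $t$ and $e$.

Let $Q$ be the least power of two with $Q\ge L$, so that $4\le Q<2L$. Let $\F=\F_Q$, fix distinct $\alpha_1,\dots,\alpha_L\in\F$, and set
\[
c=\lceil 3L^2/\log Q\rceil,\qquad m=c+L .
\]
The following objects are independent:
\begin{itemize}
\item a uniform polynomial $Y(x)$ of degree at most $t$ with coefficients in $\F^m$;
\item a uniform polynomial $\rho(x)$ of degree at most $t-2$ with coefficients in $\F$;
\item uniform vectors $u_1,\dots,u_L\in\F^m$;
\item a random linear map $\Phi:\F^{(t+1)m}\to\F^c$, which multiplies by a uniform element of the extension of $\F$ of degree $(t+1)m$ and keeps $c$ coordinates.
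\end{itemize}
For $y\ne0$ the vector $\Phi y$ is uniform, so $\Phi$ is $Q^{-c}$-universal. We apply $\Phi$ to polynomials through their coefficient vectors.

The dealer observes $Y$ only. Participant $i$ observes $u_i$ and
\[
\xi_i=\langle u_i,Y(\alpha_i)\rangle+\rho(\alpha_i).
\]
Participant $e$ additionally observes $(\Phi,\Phi Y)$. Since $m\log Q=O(L^2)$, all observations have $O(L^3)$ bits.

For a set $\cA$ of size $t$, put $\pi_{\cA}Y=(Y(\alpha_i))_{i\in\cA}$ and $\beta_i=\prod_{l\in\cA\setminus\{i\}}(\alpha_i-\alpha_l)^{-1}$. By Lagrange interpolation, $(\rho(\alpha_i))_{i\in\cA}$ is uniform on the hyperplane $\sum_i\beta_iv_i=0$. Hence $\xi_{\cA}$ determines
\begin{equation}\label{fA}
f_{\cA}(\pi_{\cA}Y)=\sum_{i\in\cA}\beta_i\langle u_i,Y(\alpha_i)\rangle ,
\end{equation}
and given $(Y,u_{\cA})$ it is uniform among the vectors consistent with this value. All $\beta_i$ are nonzero, so $f_{\cA}$ is a uniform linear form on $\F^{tm}$, and knowing $f_{\cA}$ is the same as knowing $u_{\cA}$.

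\subsubsection{Individual capacities}
Fix $\cA$ of size $t$. Let $Y'$ be one of the $tm$ coordinates of $\pi_{\cA}Y$ and let $Y''$ be the list of the others. These are independent and uniform. The dealer publishes $Y''$ in every sample. The coefficient of $Y'$ in \eqref{fA} is nonzero with probability $1-1/Q$, so
\begin{equation}\label{legit}
I(Y';X_{\cA},Y'')\ge(1-1/Q)\log Q\ge3/2 .
\end{equation}

Now let $\cB$ omit some $i_0\in\cA$. Then $X_{\cB}$ is a function of
\[
\sigma=(u_{[L]},\Phi),\qquad \Xi_1=\xi_{\cA\setminus\{i_0\}},\qquad \Xi_2=(\xi_{[L]\setminus\cA},\Phi Y).
\]
The values of $\rho$ at $t-1$ points are uniform and determine $\rho$. So $(\sigma,\Xi_1)$ is independent of $Y$, and $(\sigma,\Xi_1,\pi_{\cA}Y)$ determines $\rho$.

Write $Y(x)=Y_{\cA}(x)+T\,P(x)$, where $P(x)=\prod_{i\in\cA}(x-\alpha_i)$ and $Y_{\cA}$ has degree less than $t$. The polynomial $Y_{\cA}$ is determined by $\pi_{\cA}Y$, and $T\in\F^m$ is uniform and independent of $(\sigma,\Xi_1,\pi_{\cA}Y)$. Given this triple, $\Xi_2$ is a known translate of
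\[
\Gamma T=\Big(\big(P(\alpha_i)\langle u_i,T\rangle\big)_{i\notin\cA},\ \Phi(TP)\Big)\in\F^{m-t}.
\]
The random linear map $\Gamma$ sends each nonzero vector to a uniform one. Bounding entropy below by collision entropy gives $H(\Gamma T|\Gamma)\ge-\log(Q^{-m}+Q^{-(m-t)})$. Therefore
\begin{align}
I(Y';X_{\cB},Y'')&\le I(\pi_{\cA}Y;X_{\cB})\le I(\pi_{\cA}Y;\Xi_2|\sigma,\Xi_1)\nonumber\\
&\le (m-t)\log Q-H(\Gamma T|\Gamma)\le\log(1+Q^{-t})<1/2 .\label{leak}
\end{align}

Apply the lower bound in \eqref{choubounds} to the source in which the dealer has $Y'$ and participant $i$ has $(X_i,Y'')$. Secrecy from the empty set is preserved because singletons are unauthorized. By \eqref{legit} and \eqref{leak} we get $C_{\cA}\ge1$. Proposition~\ref{ts} then gives $C(\bA)\ge1/N$.

\subsection{The source of Theorem~\ref{dist} and its achievable rates}\label{sec:achdist}

\subsubsection{The source}
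Name the participants $p_1,q_1,\dots,p_k,q_k,z$. Take independent uniform bits $s$, bits $y_j,r_j,\kappa_j^p,\kappa_j^q,\kappa_j^z$ for $j\in[k]$, and a key bit $b_v$ for each participant $v\ne z$. Put $r_0=s$ and $\kappa_j=\kappa_j^p+\kappa_j^q+\kappa_j^z$, with addition modulo $2$.

Sub-dealer $0$ observes $s$, all $b_v$, all $\kappa_j$, and $3k+1$ further private bits. Sub-dealer $j\in[k]$ observes $y_j$. The participants observe
\begin{align*}
X_{p_j}&=(r_{j-1}+r_j+y_j,\ b_{p_j},\ \kappa_j^p),\\
X_{q_j}&=(r_{j-1}+r_j,\ r_{j-1}+y_j,\ b_{q_j},\ \kappa_j^q),\\
X_z&=(r_k,\ \kappa_1^z,\dots,\kappa_k^z).
\end{align*}

For $x\in\{0,1\}^k$, let $\cU_x$ contain $p_j$ when $x_j=0$ and $q_j$ when $x_j=1$. This set is unauthorized and $\cU_x\cup\{z\}$ is authorized. Define
\[
T_j^x=s+\sum_{i\le j,\ x_i=0}y_i,\qquad \Lambda_x=\big(T^x_{j-1}+y_j\big)_{j:\,x_j=1}.
\]
The partial sums of the first components held by $\cU_x$ are $T_j^x+r_j$ for $j\in[k]$. They are uniform and independent of all the sub-dealers' observations. Adding $T_{j-1}^x+r_{j-1}$ to the second component of $X_{q_j}$ gives $T_{j-1}^x+y_j$. Also, $\cU_x\cup\{z\}$ holds only two of the three parts of each $\kappa_j$. We conclude:

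\begin{quote}
$(*)$ Apart from its keys $b_v$ and independent noise, $\cU_x$ observes exactly $\Lambda_x$. Adding $z$ contributes exactly $T_k^x$ and more independent noise.
\end{quote}

\subsubsection{Rate $2^{-k}$}
Take $n=2^k\ell$ with $2^\ell>2k$, and split the samples into blocks of length $\ell$ indexed by $x$. In block $x$, sub-dealer $j$ publishes its samples if $x_j=0$. Let $s_x$ be the string of $s$-bits in this block. By $(*)$, the set $\cU_x\cup\{z\}$ learns $s_x$. The set $\cU_x$ learns nothing about $s_x$, since each entry of $\Lambda_x$ is masked by its own unpublished $y_j$.

Sub-dealer $0$ draws an $\ell$-bit secret $S_0$ from its private bits and shares it three times, with independent randomness. Shares are sent to participants $v\ne z$ by one-time pad with fresh key bits $b_v$.
\begin{enumerate}[1.]
\item It shares $S_0$ among the $2k$ participants other than $z$ by Shamir's scheme with threshold $k+1$.
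\item It splits $S_0=S'+S''$ at random and shares $S'$ among the same participants with threshold $k$. For each $j$ it publishes $S''$ padded with $\ell$ samples of $\kappa_j$.
\item For each $x$ it publishes $S_0+s_x$ padded with the sum of $k$ fresh key strings, one for each member of $\cU_x$.
\end{enumerate}

An authorized set has $k+1$ members other than $z$, or contains $z$ and $k$ others including a pair $p_j,q_j$, or equals some $\cU_x\cup\{z\}$. It decodes from part 1, 2 or 3, respectively.

A set of at most $k$ participants learns nothing from part 1. In part 2 it misses $S'$ if it contains $z$, and misses $S''$ otherwise. In part 3 it can remove the pad for $x$ only if it equals $\cU_x$, and then $s_x$ is hidden from it. The three views are independent given $S_0$, so secrecy is perfect. Each participant uses $(2+2^{k-1})\ell\le n$ key bits. Thus $R_0=2^{-k}$ is achievable.

\subsubsection{A merged dealer}
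Take $n=4\ell$, keep parts 1 and 2, and replace part 3 and the messages of sub-dealers $1,\dots,k$ as follows. Use $\ell$ samples of $(s,y_1,\dots,y_k)$, and send those of $y_j$ privately to $p_j$. Split $S_0=S^{(0)}+\dots+S^{(k)}$ at random, send $S^{(j)}$ privately to both $p_j$ and $q_j$ for $j\in[k]$, and publish $S^{(0)}$ padded with the samples of $s$.

Each $\cU_x\cup\{z\}$ decodes. An unauthorized set either misses some $S^{(j)}$ with $j\in[k]$, or equals some $\cU_x$, in which case $s$ is hidden from it as before. Each participant uses at most $4\ell$ key bits, so the rate is $1/4$.

\section{Converse proofs}\label{sec:conv}

\subsection{Proof of Theorem~\ref{ineq}}\label{sec:convineq}

The plan is to disclose the predictable part of $W$, which the eavesdropper can essentially recover anyway. On the remaining positions, a receiver's hashes are informative only where its projection is cheap to describe. Two cheap projections at one position would make the symbol itself cheap, so few receivers can benefit at each position.

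The first lemma provides the disclosure.

\begin{lem}\label{dense}
Let $W$ be a random word of length $n$, let $\theta>0$ and $0<\eta<1$. There is a disclosure $G$ of $W$ with the following properties.
\begin{enumerate}[(a)]
\item If $T$ is jointly distributed with $(W,G)$, and $G'$ is a disclosure of $W$ that is a function of $(G,T)$, then $\theta\,\E[|G'|-|G|]\le I(T;W|G)$.
\item If $\phi_1,\dots,\phi_n$ are independent $\eta2^{-\theta}$-universal functions, independent of $(W,G)$, and $O=(\phi_j,\phi_j(W_j))_j$, then $I(G;W|O)\le-n\log(1-\eta)$.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:dense}.
\end{proof}

The second lemma converts bias in hashed symbols into a cheap disclosure.

\begin{lem}\label{bias}
Let $V$ be a random word of length $k$. Let $f_1,\dots,f_k$ be independent $(1/Q)$-universal functions into a set of size $Q$, independent of $V$, and put $\Delta=k\log Q-H\big((f_j(V_j))_j\,\big|\,(f_j)_j\big)$. For every $0<p<1$ there is a disclosure $D$ of $V$ such that
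\[
\Delta+I(D;V)\le \E|D|\,\log(Q/p)-k\log(1-p).
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:bias}.
\end{proof}

The third lemma measures how often sets overlap.

\begin{lem}\label{cover}
Let $J_1,\dots,J_N\subseteq[n]$. For a uniform $r$-element subset $\mathcal R$ of $[N]$, let $B_r$ be the number of positions that lie in at least two of the sets $J_a$, $a\in\mathcal R$. Then
\[
\sum_{r=2}^N\frac{\E B_r}{r(r-1)}\ \ge\ \frac1N\sum_{a=1}^N|J_a|-\frac nN .
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:cover}.
\end{proof}

Put $\theta=h\log(QN)$ and $\delta=-\log(1-1/N)$, and note that $\delta\le2/N$. Take $G$ from Lemma~\ref{dense} with $\eta=1/N$. Generate it from $W$ alone, independently of $S$ and of the hash functions. Let $F$ be its set of blank positions.

\subsubsection{The disclosed positions}
The functions $\phi_j$ are $\eta2^{-\theta}$-universal, and $S$ and $G$ are independent given $(W,O_0)$. By Lemma~\ref{dense}(b),
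\[
I(S;G)\le I(S;O_0)+I(W;G|O_0)\le I(S;O_0)+n\delta .
\]
Given $G$ and the hash functions, the hash values outside $F$ are known. So $I(S;O_a|G)\le\Delta_a$, where
\[
\Delta_a=\E|F|\log Q-H\big((f_{a,j}(\pi_aW_j))_{j\in F}\,\big|\,G,S,(f_{a,j})_j\big).
\]
Let $\bar\Delta$ be the average of the $\Delta_a$. Since $I(S;O_a)\le I(S;G)+I(S;O_a|G)$,
\begin{equation}\label{step1}
\frac1N\sum_{a}I(S;O_a)\le I(S;O_0)+n\delta+\bar\Delta .
\end{equation}

\subsubsection{The blank positions}
For each $a$ and each value of $(G,S)$, apply Lemma~\ref{bias} with $p=1/N$ to the conditional distribution of the word $(\pi_aW_j)_{j\in F}$. This gives a disclosure $D_a$ of that word, with non-blank positions $J_a\subseteq F$. Generate $D_1,\dots,D_N$ independently given $(W,G,S)$, each from its own word and $(G,S)$. Put $\iota_a=I(D_a;W|G,S)$, and let $\bar\iota$ and $b$ be the averages over $a$ of $\iota_a$ and $\E|J_a|$. Averaging Lemma~\ref{bias} gives
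\begin{equation}\label{step2}
\bar\Delta+\bar\iota\le b\log(QN)+n\delta .
\end{equation}

\subsubsection{Overlaps}
Fix $\mathcal R\subseteq[N]$. If a position $j$ lies in $J_a\cap J_{a'}$ for distinct $a,a'\in\mathcal R$, then $D_a$ and $D_{a'}$ determine $W_j$. Let $G'$ be $G$ with all such positions filled in, and let $B(\mathcal R)$ be their number. Lemma~\ref{dense}(a) with $T=(S,D_{\mathcal R})$ gives
\[
\theta\,\E B(\mathcal R)\le I(S,D_{\mathcal R};W|G)\le H(S)+\sum_{a\in\mathcal R}\iota_a ,
\]
where the last step uses the conditional independence of the $D_a$. Average over the sets $\mathcal R$ of size $r$, divide by $r(r-1)$, and sum over $2\le r\le N$. We have $\sum_r 1/(r(r-1))\le1$ and $\sum_r 1/(r-1)=h$. Hence Lemma~\ref{cover}, applied to each realization of $(J_a)_a$, yields
\begin{equation}\label{step3}
\theta\,(b-n/N)\le H(S)+h\,\bar\iota .
\end{equation}

Divide \eqref{step3} by $h$ and add \eqref{step2}. The terms in $b$ and $\bar\iota$ cancel, leaving
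\[
\bar\Delta\le \frac{H(S)}h+n\,\frac{\log(QN)}N+n\delta .
\]
Substituting in \eqref{step1} and using $2\delta\le4/N$ proves \eqref{eq:ineq}.

\subsection{Proof of the upper bound in Theorem~\ref{main}}\label{sec:convmain}

Consider the $N_e$ minimal sets that omit $e$. By \eqref{Ne} it suffices to show that $C(\bA)\le9L/N_e$. For each of these sets $\cA$, the discussion around \eqref{fA} shows that $X_{\cA}$ can be generated from $(f_{\cA},f_{\cA}(\pi_{\cA}Y))$ with independent randomness. In particular $I(Y;X_{\cA})\le\log Q\le L$. By \eqref{choubounds} with $\cU=\emptyset$, this settles the case $N_e\le2$.

Assume that $N_e\ge3$. We check the hypotheses of Theorem~\ref{ineq} with $W=Y^n$ and $N_e$ receivers.
\begin{itemize}
\item Two distinct sets of size $t$ cover at least $t+1$ points, so their projections determine $Y$.
\item Each $f_{\cA}$ is $(1/Q)$-universal.
\item Since $N_e\le2^{L-1}$, we have $h\le1+\ln N_e\le L$ and $\log(QN_e)\le L+\log L\le2L$. Hence $N_e(QN_e)^h\le2^{3L^2}\le Q^c$, and $\Phi$ is as universal as required.
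\item The hash functions of different samples are independent. They are also independent of $(Y^n,M,S)$, because the dealer does not observe them.
\end{itemize}

Apply Theorem~\ref{ineq} conditionally on each value of $M$ and average. The eavesdropper's observation is part of $X_e^n$, and $h\ge3/2$, so
\[
\frac1{N_e}\sum_{\cA}I(S;X_{\cA}^n|M)\le I(S;X_e^n|M)+\frac23H(S|M)+n\,\frac{\log(16QN_e)}{N_e}.
\]
The set $\{e\}$ is unauthorized because $t\ge2$. So $I(S;X_e^n|M)\to0$ and $H(S|M)=\log|\cS|-o(1)$. By Fano's inequality, each mutual information on the left is at least $(1-o(1))\log|\cS|-1$. Consequently
\[
C(\bA)\le\frac{3\log(16QN_e)}{N_e}\le\frac{3(L+\log L+4)}{N_e}\le\frac{9L}{N_e},
\]
where the last step uses $L\ge3$.

\subsection{Proof of the converse of Theorem~\ref{dist}}\label{sec:convdist}

For $j\in[k]$, the unauthorized set $\{p_j,q_j\}$ computes $y_j$, and hence $S_j$. So $R_j=0$.

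Let $M'=(M_1,\dots,M_k)$ and fix $x\in\{0,1\}^k$. By secrecy from $\cU_x$, Fano's inequality for $\cU_x\cup\{z\}$, and the fact that $(S_0,M_0)$ is a function of $Y_0^n$,
\begin{align}
nR_0-o(n)&\le I(S_0;X_z^n\,|\,X_{\cU_x}^n,M_0,M')\le I(Y_0^n;X_z^n\,|\,X_{\cU_x}^n,M')\nonumber\\
&=I(s;\Lambda_x,T_k^x\,|\,M')-I(s;\Lambda_x\,|\,M').\label{gap}
\end{align}
The equality follows from $(*)$. From here on, source variables stand for their $n$ samples.

Read $x$ as a binary number with $x_1$ most significant. If $x\ne1\cdots1$, write $x=w\,0\,1\cdots1$ with the displayed $0$ in position $j$, so that $x+1=w\,1\,0\cdots0$. The entries of $\Lambda_x$ and $\Lambda_{x+1}$ with index below $j$ coincide. The only other entry of $\Lambda_{x+1}$ is $T^x_{j-1}+y_j=T_k^x$. The other entries of $\Lambda_x$ are $T_k^x+y_i$ for $i>j$. So $(\Lambda_x,T_k^x)$ and $(\Lambda_{x+1},y_{j+1},\dots,y_k)$ determine each other.

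Each $M_i$ with $i\in[k]$ depends only on $y_i$. Hence $s,y_1,\dots,y_k$ remain independent given $M'$, and
\[
I(s;\Lambda_x,T_k^x\,|\,M')=I(s;\Lambda_{x+1}\,|\,M').
\]
The right sides of \eqref{gap} therefore telescope over the $2^k$ values of $x$, and their sum is at most $H(s)=n$. Thus $R_0\le2^{-k}$.

\section{Concluding remarks}\label{sec:end}

Linear scaling of the shares in the source model can hide an exponential constant. For uniform access structures, the worst-case cost of serving all authorized sets together equals their number of minimal sets, up to a polynomial factor. So no general upper bound that examines one authorized set at a time can approximate the capacity within a subexponential factor, even for thresholds. Separately, the sub-dealers' inability to pool their observations can cost an exponential factor.

These results do not prove Beimel's conjecture. A classical scheme with information ratio $\gamma$ achieves rate $1/\gamma$ from pairwise keys, so an exponentially small capacity for that source would prove it. Our single-dealer converse depends on the dealer not knowing the hash functions, and pairwise keys offer no such uncertainty. A natural intermediate question is whether Theorem~\ref{main} has an analogue in which every participant's observation is a function of the dealer's.

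\appendices

\section{Proof of Lemma~\ref{dense}}\label{app:dense}

Put $\lambda=2^\theta$. For a probability distribution $\nu$ on partial words, define
\[
Z_\nu(w)=\sum_{g\prec w}\nu(g)\lambda^{|g|}.
\]
Choose $\nu$ to maximize $\E\log Z_\nu(W)$, and call the maximum $\Psi$. It is attained by compactness and upper semicontinuity. The point mass on the all-blank word shows that $\Psi\ge0$, so $Z_\nu(W)>0$ almost surely. Define $G$ by
\[
p(g|w)=\frac{\nu(g)\lambda^{|g|}}{Z_\nu(w)}\qquad\text{for }g\prec w .
\]

\emph{Part (a).} By \eqref{var} with $r=\nu$, we have $I(G;W)\le\theta\,\E|G|-\Psi$. If $G'$ is any disclosure, with distribution $\nu'$, then Jensen's inequality given $W$ yields
\[
\theta\,\E|G'|-I(G';W)=\E\log\frac{\nu'(G')\lambda^{|G'|}}{p(G'|W)}\le\E\log Z_{\nu'}(W)\le\Psi .
\]
Hence $\theta\,\E[|G'|-|G|]\le I(G';W)-I(G;W)$. When $G'$ is a function of $(G,T)$, the right side is at most $I(T;W|G)$.

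\emph{Part (b).} Call $g$ \emph{consistent} with $O$ if $\phi_j(g_j)=\phi_j(W_j)$ at all its non-blank positions. Let $Z(O)$ be the sum of $\nu(g)\lambda^{|g|}$ over the consistent $g$, and put $r(g|O)=\nu(g)\lambda^{|g|}/Z(O)$ for these $g$. The word $G$ is consistent and $p(g|W,O)=p(g|W)$. So \eqref{var} gives
\begin{equation}\label{b1}
I(G;W|O)\le\E\log Z(O)-\Psi .
\end{equation}
Let $d(g,w)$ count the non-blank entries of $g$ that differ from $w$. By universality and independence across positions,
\begin{equation}\label{b2}
\E[Z(O)\,|\,W=w]\le\sum_g\nu(g)\lambda^{|g|}(\eta/\lambda)^{d(g,w)} .
\end{equation}

Now let $\tilde\nu$ be the distribution obtained by drawing $g$ from $\nu$ and blanking each entry independently with probability $\eta$. With the product taken over the non-blank positions of $g$,
\begin{align*}
Z_{\tilde\nu}(w)&=\sum_g\nu(g)\prod_j\big(\eta+(1-\eta)\lambda\,\mathbf 1\{g_j=w_j\}\big)\\
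&\ge(1-\eta)^n\sum_g\nu(g)\lambda^{|g|}(\eta/\lambda)^{d(g,w)} .
\end{align*}
By \eqref{b2}, Jensen's inequality, and the maximality of $\nu$,
\[
\E\log Z(O)\le\E\log Z_{\tilde\nu}(W)-n\log(1-\eta)\le\Psi-n\log(1-\eta).
\]
Together with \eqref{b1} this proves (b).

\section{Proof of Lemma~\ref{bias}}\label{app:bias}

Define $Z(v)=\sum_{J\subseteq[k]}Q^{|J|}\,\mathbb P[V_J=v_J]$. Let $V'$ be an independent copy of $V$. For fixed $v$, averaging over the hash functions gives
\[
\mathbb P\big[f_j(V'_j)=f_j(v_j)\text{ for all }j\big]\le\E\prod_{j=1}^k\Big(\frac1Q+\mathbf 1\{V'_j=v_j\}\Big)=Q^{-k}Z(v).
\]
The conditional entropy in the definition of $\Delta$ is the expectation of minus the logarithm of the probability, given the hash functions, of the observed hash values. By Jensen's inequality given $V$, it is at least $k\log Q-\E\log Z(V)$. Hence $\Delta\le\E\log Z(V)$.

Given $V=v$, choose $J$ with probability $Q^{|J|}\,\mathbb P[V_J=v_J]/Z(v)$, and let $D$ disclose the positions in $J$. Apply \eqref{var} with the distribution $r(J,v_J)=p^{|J|}(1-p)^{k-|J|}\,\mathbb P[V_J=v_J]$. This gives
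\[
I(D;V)\le\E|J|\,\log(Q/p)-k\log(1-p)-\E\log Z(V).
\]
Adding the two bounds proves the lemma.

\section{Proof of Lemma~\ref{cover}}\label{app:cover}

Consider a position that lies in exactly $\mu$ of the sets. It suffices to show that its contribution to the left side is at least $(\mu-1)/N$. This is clear for $\mu\le1$.

For $\mu\ge2$, order $[N]$ uniformly at random and let $\mathcal R$ consist of the first $r$ indices. Let $\tau$ be the rank of the second index whose set contains the position. The position is counted in $B_r$ exactly when $r\ge\tau$, so its contribution is
\[
\E\sum_{r=\tau}^N\frac1{r(r-1)}=\E\,\frac1{\tau-1}-\frac1N .
\]
We have $\mathbb P[\tau=i]=(i-1)\binom{N-i}{\mu-2}/\binom N\mu$. Therefore
\[
\E\,\frac1{\tau-1}=\sum_{i=2}^N\binom{N-i}{\mu-2}\Big/\binom N\mu=\binom{N-1}{\mu-1}\Big/\binom N\mu=\frac\mu N ,
\]
and the contribution equals $(\mu-1)/N$.

\end{document}
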